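\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\def\Q{\mathcal{Q}}
\DeclareMathOperator{\ecc}{ecc}

\title{Minimum total distance of graphs of given radius, for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Chen, Wu and An conjectured which graphs minimize the total distance for given order $n$ and radius $r\ge 3$.
Cambie confirmed their conjecture when $n$ is sufficiently large in terms of $r$, and observed that the cube $Q_3$ is missing from their list of extremal graphs.
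We prove the conjectured inequality for all $n$ and $r$.
We also show that $Q_3$ is the only missing extremal graph.
\end{abstract}

\section{Introduction}

For a connected graph $G=(V,E)$, let $W(G)=\sum_{\{u,v\}\subset V}d(u,v)$ be its total distance, or Wiener index.
The minimum of $W(G)$ for given order and diameter has been known since the work of Plesn\'{\i}k~\cite{P84}.
This paper settles the corresponding problem for the radius, which is listed as open in the survey~\cite{KST}.

The problem is elementary for radius $1$ and $2$.
For $r\ge 3$, $n\ge 2r$ and $1\le s\le \frac{n-2r+2}{2}$, let $G_{n,r,s}$ arise from the cycle $C_{2r}$ by blowing up two adjacent vertices into cliques of orders $s$ and $n-2r+2-s$.
Chen, Wu and An proposed that these graphs are the minimizers.

\begin{conj}[\cite{Chen}]\label{conjchen}
If $G$ has order $n$ and radius $r\ge 3$, then $W(G)\ge W(G_{n,r,1})$, and the graphs $G_{n,r,s}$ are the only ones attaining equality.
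\end{conj}

The strongest earlier result that we know of is due to Cambie~\cite{C19,C21}.
He proved Conjecture~\ref{conjchen} for $n\ge n_1(r)$, with a threshold $n_1(r)$ of order $r^8$.
He also noticed that the cube $Q_3$ attains equality for $(n,r)=(8,3)$, checked by computer that there is no other exception with $n<10$, and left open whether further sporadic graphs exist.
We show that there are none.

\begin{thr}\label{main}
Every graph $G$ of order $n$ and radius $r\ge 3$ satisfies
\[
W(G)\ \ge\ W(G_{n,r,1})=\binom n2+(r-1)^2(n-r).
\]
Equality holds exactly when $G\cong G_{n,r,s}$ for some $1\le s\le\frac{n-2r+2}{2}$, or $(n,r)=(8,3)$ and $G\cong Q_3$.
\end{thr}

The proof in~\cite{C19} deletes vertices from a large clique, and such a clique is only guaranteed when $n$ is large.
We work with pairs of vertices instead.
If $G$ has $r$ disjoint pairs of vertices at distance at least $r$, the bound follows quickly from the triangle inequality.
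In general, we take a path on $2r$ vertices in a breadth-first search tree and pair its vertices as in $C_{2r}$.
Some of these pairs may be joined by a shortcut.
Certain vertices on such a shortcut are close to the whole path, so the tree must have side branches to keep their eccentricity at least $r$.
These branches help in two ways: they increase the sum of the distances from the root, and they provide new pairs to replace the worst ones.
When the root has the smallest sum of distances, this gain outweighs the loss caused by the shortcuts.

The path and its side branches are studied in Section~\ref{sec:spine}.
Graphs with $r$ disjoint pairs at distance at least $r$ are treated in Section~\ref{sec:far}, and all other graphs in Section~\ref{sec:general}.
No computer check is needed.
The only external result we use is a theorem of Haviar, Hrn\v{c}iar and Monoszov\'a~\cite{HHM} on graphs of order at most $3r-2$, stated below as Theorem~\ref{HHM}.

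\section{Notation and definitions}\label{sec:not}

Throughout, $G=(V,E)$ is a connected graph of order $n$ and radius $r\ge3$.
We put
\[
m=n-2r,\qquad a=(r-1)^2,\qquad x^+=\max\{x,0\}.
\]
A \emph{geodesic} is a shortest path.
Two vertices are \emph{far} from each other if their distance is at least $r$, so every vertex is far from some vertex.
A far pair $\{x,x'\}$ is \emph{antipodal} if $d(x,y)+d(y,x')=r$ for all $y\in V$.
In that case $x'$ is the only vertex far from $x$.

The graph $G_{n,r,s}$ consists of a cycle $C_{2r}$, of total distance $r^3$, and a clique on $m$ further vertices, each of which has distance sum $r^2+1$ to the cycle.
Hence, as computed in~\cite{C21},
\begin{equation}\label{eq:W0}
W(G_{n,r,s})=r^3+m(r^2+1)+\binom m2=\binom n2+a(n-r).
\end{equation}
Define the \emph{excess} of a vertex $x$ by
\[
h(x)=\sum_{y\in V}\bigl(d(x,y)-1\bigr)^+-a=\sum_{y\in V}d(x,y)-(n-1)-a .
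\]
The inequality in Theorem~\ref{main} says that the following quantity is nonnegative:
\begin{equation}\label{eq:Delta}
\Delta:=2\bigl(W(G)-W(G_{n,r,1})\bigr)=\sum_{x\in V}h(x)-am.
\end{equation}

\section{The spine of a vertex}\label{sec:spine}

In this section $v$ is an arbitrary vertex and $T$ is a breadth-first search tree rooted at $v$.
The \emph{level} of a vertex $w$ is $\ell(w)=d(v,w)$, and $R=\ecc(v)\ge r$ is the largest level.
Every vertex counts as a descendant of itself.

The following way of finding two long geodesics is standard; compare~\cite{ESS} and \cite[Lemma~3.3]{C19}.
Choose $q_0$ of level $R$, and let $q_0q_1\dots q_{r-1}$ be the start of the path in $T$ from $q_0$ to $v$.
Let $q^*$ be far from $q_{r-1}$.
All descendants of $q_{r-1}$ are within distance $r-1$ of it, so $q^*$ is not one of them.
Thus the path in $T$ from $q_0$ to $q^*$ passes through $q_{r-1}$ and its parent, and has length at least $2r-1$.

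\begin{defi}
The \emph{spine} $\Q=q_0q_1\dots q_{2r-1}$ consists of the first $2r$ vertices of this path.
Let $q_p$ be its vertex of smallest level.
A vertex $w$ has \emph{foot} $b$ and \emph{depth} $j$ if $q_b$ is the vertex of $\Q$ closest to $w$ in $T$, and $d_T(w,q_b)=j$.
Define $N$, $\tau\ge0$, $\rho$ and $\delta_0,\dots,\delta_{r-1}\ge 0$ by
\[
N=\max_{w\in V} d_T(q_0,w)=2r-1+\tau,\qquad \rho=\lfloor \tau/2\rfloor,\qquad \delta_s=r-d(q_s,q_{r+s}).
\]
For $2r\le i\le N$, fix a vertex $o_i$ with $d_T(q_0,o_i)=i$.
\end{defi}

We will use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $p\ge r$, and $\ell(q_i)=R-i$ for $i\le p$. Both $q_0\dots q_p$ and $q_p\dots q_{2r-1}$ are geodesics. If $R=r$, then $p=r$ and $v=q_r$.
\item\label{S2} If $w$ has foot $b$ and depth $j$, then $b+j=d_T(q_0,w)\le N$. If $b\ne p$, then $w$ is a descendant of $q_b$. In particular $j\le b$ whenever $b\le r-1$, because $\ell(w)\le R$.
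\item\label{S3} We have $\delta_0=0$ and $|\delta_s-\delta_{s+1}|\le2$. Also $\delta_{r-1}\le\tau$, because $d(q_{2r-1},q^*)\le\tau$. Hence $\delta_s-\tau\le 2(r-1-s)$ for all $s$.
\item\label{S4} We have $R\ge r+\rho$, because $N\le 2R$.
\end{enumerate}

The first lemma slightly refines the inequality $h(v)\ge0$, which is the content of \cite[Lemma~3.3]{C19}.

\begin{lem}\label{lem:basic}
For $1\le i\le r$, at least $2(r-i)+1$ vertices have level at least $i$. Moreover,
\[
h(v)\ge \tau(r-1)+\lfloor\tau^2/4\rfloor .
\]
If $h(v)=0$, then $\tau=0$, $R=r$ and all vertices outside $\Q$ have level $1$.
\end{lem}

\begin{proof}
A vertex $w$ with $d_T(q_0,w)=t$ has level at least $|t-R|$, and every $t\in\{0,\dots,N\}$ occurs.
At most $2i-1$ values of $t$ satisfy $|t-R|<i$, which gives the first claim.
It also follows that $h(v)+a\ge\binom R2+\binom{N-R}2$.
For every integer $0\le u\le N$,
\begin{equation}\label{eq:convex}
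\binom u2+\binom{N-u}2\ge\left\lfloor\frac{(N-1)^2}4\right\rfloor=a+\tau(r-1)+\lfloor\tau^2/4\rfloor,
\end{equation}
with equality only if $|2u-N|\le1$. The remaining claims follow by taking $u=R$.
\end{proof}

Next we show that shortcuts force side branches.
Suppose $\delta_s>\tau$ and write $d_s=r-\delta_s$.
Take a geodesic $y_0y_1\dots y_{d_s}$ from $q_s$ to $q_{r+s}$.
Extend it at both ends to a walk, by moving along $\Q$ towards the other end:
\begin{equation}\label{eq:walk}
y_t=q_{s-t}\ \text{ for } t<0,\qquad y_t=q_{r+s+d_s-t}\ \text{ for } t>d_s .
\end{equation}

\begin{lem}\label{lem:short}
Suppose $\delta_s>\tau$.
\begin{enumerate}[label=(\alph*)]
\item Let $0\le t\le r-1-s$. Then $\ell(y_t)>R-r$. If also $t>d_s$, then $y_t=q_i$ with $i>p$.
\item Let $0\le t\le\min\{d_s,r-1-s\}$ and $0\le s'\le r-1$. If $y_t=q_{s'}$, then $|s-s'|=t$. If $y_t=q_{r+s'}$, then $|s-s'|=d_s-t$. In both cases $\delta_i\ge\delta_s$ for all $i$ between $s$ and $s'$, inclusive.
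\item Let $0\le e<\delta_s-\tau$, $t=r-1-s-e$ and $\theta=2s+1+e$. If $z$ is far from $y_t$ and has foot $b$ and depth $j$, then $b<r+s$ and
\[
[\theta-\delta_s,\theta]\subseteq[b-j,b+j].
\]
In particular $z\notin\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $d(q_0,y_t)\le s+t\le r-1$, so $\ell(y_t)>R-r$.
Thus none of $y_0,\dots,y_{r-1-s}$ lies in $\{q_r,\dots,q_p\}$.
Since $\delta_s>0$, \ref{S1} gives $r+s>p$. So the walk $y_{d_s},\dots,y_t$ stops before it reaches $q_p$.

(b) Let $y_t=q_{s'}$. By \ref{S1}, the part of $\Q$ between $q_s$ and $q_{s'}$ is a geodesic, so $|s-s'|=t$.
For $i$ between $s$ and $s'$, the vertex $q_i$ therefore lies on a geodesic from $q_s$ to $q_{r+s}$, and
\[
d(q_i,q_{r+i})\le d(q_i,q_{r+s})+|i-s|=d_s .
\]
If $y_t=q_{r+s'}$, then $r+s'>p$ by the proof of (a).
So the part of $\Q$ between $q_{r+s}$ and $q_{r+s'}$ is a geodesic, and the same argument applies from the other end.

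(c) We first show that $b+j\ge\theta$.
Let $t\ge0$. If $b\le s$, then \ref{S2} gives $d(y_t,z)\le t+(s-b)+j\le t+s<r$, which is impossible.
So $b>s$ and $r\le t+(b-s)+j$, that is, $b+j\ge\theta$.
Let $t<0$. Then $y_t=q_i$ with $i=\theta-r$, and $i\le r-2$ by \ref{S3}.
Again $b\le i$ would give $d(y_t,z)\le i<r$. So $b>i$ and $r\le b-i+j$, that is, $b+j\ge\theta$.

For the other end of the interval, note that $\theta-\delta_s=s+d_s-t$.
Let $t\le d_s$. If $b\ge r+s$, then
\[
d(y_t,z)\le (d_s-t)+N-(r+s)=r+e+\tau-\delta_s<r .
\]
So $b<r+s$ and $r\le(d_s-t)+(r+s-b)+j$, that is, $b-j\le\theta-\delta_s$.
Let $t>d_s$. By (a), $y_t=q_i$ with $p<i=r+s+d_s-t<r+s$.
If $b\ge i$, then $z$ is a descendant of $y_t$ and $d(y_t,z)\le R-\ell(y_t)<r$.
So $b<i$ and $r\le i-b+j$, which gives the same conclusion.
\end{proof}

By \ref{S1} and \ref{S4} we have $d(q_s,v)\ge r-(s-\rho)^+$. So $q_s$ is at distance at least $r-L_s$ from one of $q_{r+s}$ and $v$, where
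\[
L_s=\min\{\delta_s,(s-\rho)^+\}\qquad(0\le s\le r-1).
\]
For $c\ge1$ let $B_c=\{s: L_s\ge\tau+c\}$, and put
\[
\lambda=\max\{|B_c|+c-1 : c\ge 1,\ B_c\neq\emptyset\},
\]
with $\lambda=0$ if $B_1=\emptyset$. Since $B_c\subseteq\{\tau+\rho+c,\dots,r-1\}$, we have
\begin{equation}\label{eq:lambda}
\lambda\le (r-1-\tau-\rho)^+ .
\end{equation}

\begin{lem}\label{lem:count}
We have $h(v)\ge\tau(r-1)+\lfloor\tau^2/4\rfloor+\binom\lambda2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic} we may assume that $\lambda=|B_c|+c-1$ with $B_c\ne\emptyset$.
Call an integer \emph{admissible} if it has the parity of $c-1$ (when $\tau$ is even) or if it is odd (when $\tau$ is odd).
For $s\in B_c$, the interval
\[
I_s=[2s+1-\tau-c,\ 2s+c-1]
\]
contains $c+\rho$ admissible integers.
These intervals are distinct translates of each other by even numbers, so their union contains at least $\lambda+\rho$ admissible integers.

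Let $g\in I_s$ be admissible.
Lemma~\ref{lem:short}(c) with $e=(g-2s)^+$ gives a vertex $z$ whose foot $b$ and depth $j'$ satisfy $[g,g+1]\subseteq[b-j',b+j']$.
Hence the path in $T$ from $z$ to $q_b$ contains a vertex $w_g$, of foot $b$ and depth $j\ge1$, with
\[
b+j=g+1\qquad\text{or}\qquad b-j=g .
\]
Since $b+j-1$ and $b-j$ have different parities, the vertices $w_g$ are distinct.
Furthermore,
\[
d_T(q_p,w_g)=|b-p|+j\ \ge\ \omega(g):=\max\{|g-p|,|g+1-p|\}.
\]
The numbers $\omega(g)$ are distinct positive integers, because $\omega(g)=\omega(g')$ with $g\ne g'$ forces $g+g'=2p-1$.

By \ref{S3} we have $g+1\le 2s+c\le2r-2$.
So $w_g=o_i$ is only possible if $b-j=g$ and $b+j=i$, and then $i$ is admissible.
Exactly $\rho$ of the integers $2r,\dots,N$ are admissible.
We can therefore select $\lambda$ vertices $w_g$ which are different from all $o_i$.

Let $\ell_0=\ell(q_p)$. Then $\ell(q_i)=|i-p|+\ell_0$, and $\ell(w)\ge d_T(q_p,w)-\ell_0$ for every vertex $w$.
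Summing $\ell(w)-1$ over $\Q\setminus\{q_p\}$, the vertices $o_i$ and the selected vertices $w_g$ gives
\[
h(v)+a\ \ge\ \binom p2+\binom{N-p}2+\binom\lambda2+\ell_0(2r-1-\tau-\lambda).
\]
The last term is nonnegative by \eqref{eq:lambda}, and \eqref{eq:convex} completes the proof.
\end{proof}

If $\tau=0$ and $R=r$, then the vertices of $\Q$ contribute exactly $a$ to $\sum_w(\ell(w)-1)^+$, so
\begin{equation}\label{eq:hsym}
h(v)=\sum_{w\notin\Q}(\ell(w)-1).
\end{equation}
In this situation, a very small excess rules out shortcuts altogether.

\begin{lem}\label{lem:small}
If $\tau=0$, $R=r$ and $h(v)\le\min\{1,r-3\}$, then $\delta_s=0$ for all $s$.
\end{lem}

\begin{proof}
Suppose not, and let $s$ be minimal with $\delta:=\delta_s>0$. By \ref{S3}, $s\ge1$ and $\delta\le2$, so $t:=r-1-s\le d_s$.
Let $z$ be far from $y_t$. Then $\ell(y_t)+\ell(z)\ge r$, and $z\notin\Q$ by Lemma~\ref{lem:short}(c).
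As $h(v)<r-2$, \eqref{eq:hsym} shows that $y_t\in\Q$ and $\ell(y_t)\ge2$.

By Lemma~\ref{lem:short}(b) and the minimality of $s$, either $y_t=q_{r-1}$, or $y_t=q_{r+s'}$ with $s'=2s+1-\delta$.
The first vertex has level $1$, so the second option holds and $s'=\ell(y_t)\ge2$. This gives $s\ge\delta$.
By Lemma~\ref{lem:short}(b) again, $\{s,\dots,s'\}\subseteq B_\delta$, so $\lambda\ge s+1$.
Lemma~\ref{lem:count} now forces $s=\delta=1$ and $h(v)=1$, and thus $r\ge4$.

Since $\ell(y_t)=2$ and $\ell(z)\le2$, we get $r=4$, and $z$ is the only vertex outside $\Q$ of level at least $2$.
The vertex $y_1$ is a common neighbour of $q_1$ and $y_2=q_6$.
It has level $2$ or $3$ and differs from $z$, so $y_1\in\{q_2,q_7\}$.
In both cases $d(q_3,q_7)\le3$, which contradicts $\delta_3\le\tau=0$.
\end{proof}

\section{Conjecture~\ref{conjchen} for graphs with $r$ disjoint far pairs}\label{sec:far}

\begin{prop}\label{prop:far}
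Theorem~\ref{main} holds for every graph $G$ which has $r$ disjoint far pairs.
\end{prop}

\begin{proof}
Let $U$ be the union of the $r$ pairs and let $Z=V\setminus U$. Put
\[
\alpha(x)=\sum_{u\in U}d(x,u)-r^2,\qquad \gamma(x)=\sum_{z\in Z}\bigl(d(x,z)-1\bigr)^+ .
\]
The distances from $x$ to the two vertices of a pair sum to at least $r$, so $\alpha(x)\ge0$. By \eqref{eq:W0},
\[
\Delta=\sum_{u\in U}\alpha(u)+\sum_{x\in Z}\bigl(2\alpha(x)+\gamma(x)-2\bigr).
\]
Let $x\in Z$ and let $x'$ be far from $x$.
If $x'\in U$, then the pair of $x'$ contributes at least $r+1$, so $\alpha(x)\ge1$.
If $x'\in Z$, then $\gamma(x)\ge r-1\ge2$. Hence $\Delta\ge0$.

Suppose $\Delta=0$. Then $\alpha=0$ on $U$, and $(\alpha(x),\gamma(x))\in\{(1,0),(0,2)\}$ for all $x\in Z$.

\medskip\noindent
\textbf{Case 1.} $Z=\emptyset$, or $(\alpha(x),\gamma(x))=(1,0)$ for some $x\in Z$.

Then some vertex $v$ has $h(v)=0$: any vertex if $Z=\emptyset$, and $x$ otherwise.
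By Lemmas~\ref{lem:basic} and~\ref{lem:small}, all pairs $\{q_s,q_{r+s}\}$ of its spine are far, so we may take $U=V(\Q)$.
All vertices of $Z$ then have level $1$, so the vertices far from them lie in $U$.
Thus $(\alpha(x),\gamma(x))=(1,0)$ for all $x\in Z$, and $Z$ is a clique.
From $\alpha(q_0)=0$ we get $d(q_0,q_{2r-1})=r-d(q_0,q_{r-1})=1$.
So $\Q$ closes to a cycle $C$ whose opposite vertices are at distance $r$. In particular $C$ has no chords.

Let $x\in Z$, let $u'\in C$ be far from $x$ and let $u$ be opposite to $u'$.
As $\alpha(x)=1$, we have $d(x,u)=1$ and $d(x,u')=r$, and the distances from $x$ to any other opposite pair sum to $r$.
The two neighbours of $u'$ on $C$ are at distance at least $r-1$ from $x$, so $x$ is adjacent to both neighbours of $u$ on $C$.
Since $d(x,u')=r$, it has no further neighbours on $C$. We say that $x$ is a twin of $u$.

Suppose that $\tilde x\in Z$ is a twin of a vertex at distance at least $2$ from $u$.
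Then $\tilde x$ has a neighbour on $C$ within distance $r-3$ of $u'$, and so $d(x,u')\le r-1$, a contradiction.
Hence every vertex of $Z$ is a twin of one of two fixed adjacent vertices of $C$, and $G\cong G_{n,r,s}$ for some $s$.

\medskip\noindent
\textbf{Case 2.} $Z\neq\emptyset$, and $(\alpha(x),\gamma(x))=(0,2)$ for all $x\in Z$.

Let $x\in Z$ and let $x'$ be far from $x$.
Then $x'\in Z$, $r=d(x,x')=3$, and both $x$ and $x'$ are adjacent to all other vertices of $Z$.
Hence $Z=\{x,x'\}$ and $n=8$.
The three pairs in $U$ are antipodal, since $\alpha=0$ everywhere.
So is $\{x,x'\}$, since $\sum_{u\in U}\bigl(d(x,u)+d(u,x')\bigr)=18$.
Write $w'$ for the vertex paired with $w$.
Every vertex is adjacent to exactly one vertex of each of the other three pairs.

Let $u_1,u_2,u_3$ be the neighbours of $x$, so that $u_1',u_2',u_3'$ are the neighbours of $x'$.
Suppose $u_1u_2\in E$. As $d(u_1,x')=d(u_2,x')=2$, both $u_1$ and $u_2$ are adjacent to $u_3'$.
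Then $u_1$ and $u_2$ have the same closed neighbourhood, so both are far from $u_1'$, a contradiction.
By symmetry $u_1,u_2,u_3$ are pairwise nonadjacent.
Thus $u_iu_j'\in E$ for all $i\ne j$, and $G\cong Q_3$.

\medskip
Conversely, the graphs $G_{n,r,s}$ attain equality by \eqref{eq:W0}, and so does $Q_3$, as $W(Q_3)=48$.
\end{proof}

For small order, the hypothesis of Proposition~\ref{prop:far} always holds.
A cycle is called geodesic if distances along the cycle agree with distances in $G$.
The next theorem is also quoted as \cite[Lemma~3]{HZ}.

\begin{thr}[{\cite[Theorem~2.6]{HHM}}]\label{HHM}
A graph with radius $r$, diameter at most $2r-2$ and order at most $3r-2$ contains a geodesic cycle of length $2r$ or $2r+1$.
\end{thr}

\begin{cor}\label{cor:m}
If $G$ does not have $r$ disjoint far pairs, then $m\ge r-1$.
\end{cor}

\begin{proof}
If $n\le 3r-2$, then $G$ contains a geodesic path on $2r$ vertices or a geodesic cycle of length at least $2r$.
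Take consecutive vertices $x_1,\dots,x_{2r}$ on it, and pair $x_i$ with $x_{r+i}$.
\end{proof}

\section{Conjecture~\ref{conjchen} for all other graphs}\label{sec:general}

From now on, $G$ does not have $r$ disjoint far pairs, so $m\ge r-1$. We will show that $\Delta>0$.
We start with an improvement of the triangle inequality for pairs which are not far.

\begin{lem}\label{lem:pair}
Let $L\ge0$ be an integer and let $d(x,x')\ge r-L$. Then
\[
h(x)+h(x')\ge m(r-2-L)-L(L-1).
\]
For $L=0$, equality holds only if $\{x,x'\}$ is antipodal, and the two sides differ by at least $n$ if $d(x,x')>r$.
\end{lem}

\begin{proof}
By the definition of $h$,
\begin{equation}\label{eq:pair}
h(x)+h(x')=m(r-2)+\sum_{y\in V}\bigl(d(x,y)+d(y,x')-r\bigr).
\end{equation}
This proves the claims for $L=0$.
The bound decreases with $L$, so we may now assume $d(x,x')=r-L$ with $L\ge1$.
Put $\psi(y)=d(x,y)+d(y,x')-(r-L)\ge0$. By \eqref{eq:pair}, it suffices to prove
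\begin{equation}\label{eq:psi}
\sum_{y\in V}\psi(y)\ge 2L(r-L+1)+L(L-1).
\end{equation}
In this proof, levels are distances from $x$.
Let $w_i$ maximize $\psi$ on level $i$. As $w_i$ has a neighbour on level $i-1$, we have $\psi(w_{i-1})\ge\psi(w_i)-2$.

Let $L\le i\le r$. On a geodesic from $x$ to $x'$, take the vertex at distance $r-i$ from $x$ and $i-L$ from $x'$, and let $z$ be far from it.
Then $z$ has level $i+f$ for some $f\ge0$, and $d(z,x')\ge r-i+L$.
So $\psi(w_{i+f})\ge\psi(z)\ge2L+f$, and therefore
\[
\psi(w_i)+\dots+\psi(w_{i+f})\ge\sum_{u=0}^f(2L+f-2u)=2L(f+1).
\]
Start with $i=L$, continue with $i+f+1$, and so on. This yields some $K\ge r$ with
\begin{equation}\label{eq:psi1}
\sum_{i=L}^K\psi(w_i)\ge2L(r-L+1)+2L(K-r).
\end{equation}
Let $Y=V\setminus\{w_L,\dots,w_K\}$.
By Lemma~\ref{lem:basic} applied to $x$, for $1\le i\le r$ at least $(r-i)-(K-r)$ vertices of $Y$ have level at least $i$.
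Since $\psi(y)\ge2\bigl(d(x,y)-(r-L)\bigr)^+$, we get
\[
\sum_{y\in Y}\psi(y)\ge2\sum_{i=r-L+1}^{r-1}\bigl((r-i)-(K-r)\bigr)=L(L-1)-2(L-1)(K-r).
\]
Adding this to \eqref{eq:psi1} gives \eqref{eq:psi}.
\end{proof}

Fix a vertex $v$ of minimum excess $H=h(v)$. We use the notation of Section~\ref{sec:spine} for this vertex.

\begin{defi}
A \emph{system} is a list of $r$ pairs of vertices in which every vertex other than $v$ occurs at most once.
Each pair $\{x,x'\}$ carries an integer \emph{weight} $L\ge0$ such that $d(x,x')\ge r-L$.
The \emph{value} of the system is
\[
\Phi=m\Bigl(H-1-\sum L\Bigr)-\sum L(L-1),
\]
where the sums run over the $r$ pairs.
\end{defi}

\begin{lem}\label{lem:system}
Every system satisfies $\Delta\ge\Phi$.
The inequality is strict if some pair of weight $0$ is not antipodal.
If some pair of weight $0$ has distance greater than $r$, then $\Delta\ge\Phi+n$.
\end{lem}

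\begin{proof}
The function $h-H$ is nonnegative and vanishes at $v$. Hence
\[
\sum_{x\in V}h(x)\ge nH+\sum_{\{x,x'\}}\bigl(h(x)+h(x')-2H\bigr)=mH+\sum_{\{x,x'\}}\bigl(h(x)+h(x')\bigr).
\]
Now apply Lemma~\ref{lem:pair} to each pair, and use \eqref{eq:Delta} and $r(r-2)=a-1$.
\end{proof}

Let $P_s=\{q_s,v\}$ if $s=0$ or $L_s<\delta_s$, and let $P_s=\{q_s,q_{r+s}\}$ otherwise.
The pairs $P_0,\dots,P_{r-1}$ with weights $L_0,\dots,L_{r-1}$ form a system.
Its heaviest pairs can be exchanged for pairs that use the side branches.

\begin{lem}\label{lem:exchange}
Suppose $B_1\ne\emptyset$, and let $k\ge1$ satisfy $2(k-1)\le\max_s\delta_s-\tau$.
Then there is a set $D$ of $k$ indices, with $L_i\ge L_{i'}$ for all $i\in D$ and $i'\notin D$, such that the pairs $P_i$ with $i\notin D$ can be completed to a system by $k$ new pairs of weights $0,1,\dots,k-1$.
If $R=r$, then no new pair contains $v$, and no new pair contains a vertex of level $r$ with foot $2r-1$.
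\end{lem}

\begin{proof}
Let $s$ be the smallest index for which $\delta:=\delta_s$ is maximal, and consider the walk \eqref{eq:walk}.
The assumptions and \ref{S3} give $k\le\delta-\tau$, $k-1\le r-1-s$ and $2(k-1)\le r-1$.
For $0\le e\le k-1$, let $u_e=y_t$ with $t=r-1-s-e\ge0$.
By Lemma~\ref{lem:short}(a), $u_e\neq v$.

\emph{The vertices $u_e$ are distinct.}
Suppose $t\le d_s$ and $u_e\in\{q_{s'},q_{r+s'}\}$. Then $\delta_{s'}=\delta$ by Lemma~\ref{lem:short}(b), so $s'\ge s$.
If $t>d_s$, then $u_e=q_{r+s'}$ with $0<s'=s+d_s-t<s$, by Lemma~\ref{lem:short}(a).
Hence the vertices $u_e$ are distinct.
When $t>d_s$ we also have $d(q_{s'},u_e)\le(s-s')+t\le r-1-s'$.
Then $\delta_{s'}>s'\ge L_{s'}$, so $P_{s'}=\{q_{s'},v\}$ and $u_e$ lies in none of the pairs $P_i$.

\emph{The choice of $D$.}
Call an index $i$ \emph{forced} if $P_i$ contains some $u_e$.
There are at most $k$ forced indices, and all of them have $\delta_i=\delta$.
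We claim that $D$ can be chosen to contain them all.
This is clear if $L_i=\delta$ for all forced $i$.
Otherwise, let $s'$ be the smallest forced index with $L_{s'}<\delta$.
Then $L_{s'}=(s'-\rho)^+$ and $P_{s'}=\{q_{s'},v\}$, so $q_{s'}=u_e$ for some $e$.
Lemma~\ref{lem:short}(b) gives $s'=s+t=r-1-e\ge r-k$.
Every $i<s'$ has $L_i\le(i-\rho)^+\le L_{s'}<\delta$, and so is not forced.
Thus the forced indices and the indices with $L_i>L_{s'}$ all lie in $\{s',\dots,r-1\}$, a set of size at most $k$.
As every forced index has $L_i\ge L_{s'}$, the claim follows.

\emph{The new pairs.}
Choose $z_e$ far from $u_e$, and treat the indices $e$ in order of nondecreasing depth of $z_e$.
Suppose that $z_e$ has foot $b$ and depth $j$, and that $e$ is the $f$th index treated for which this foot is $b$.
By Lemma~\ref{lem:short}(c), the interval $[b-j,b+j]$ contains $f$ distinct intervals of length $\delta$ with integer endpoints.
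So $2j\ge\delta+f-1\ge2f-1$, and $j\ge f$.
Hence the first $f$ vertices of the path in $T$ from $z_e$ to $q_b$ lie outside $\Q$ and have foot $b$.
At most $f-1$ of them have been used as a partner before. Take an unused one as the partner of $u_e$.
Its distance from $u_e$ is at least $r-(f-1)$, so the $i$th pair created can be given weight $i-1$.
The partner is none of the vertices $u_{e'}$, since these are within distance $k-1<r-(k-1)$ of $u_e$.
We have thus obtained a system.

Finally, let $R=r$. The partners lie outside $\Q$, so they differ from $v=q_r$, and they have foot $b<r+s\le2r-1$.
Each $u_e$ has level less than $r$.
This is clear for $t>d_s$, and for $t\le d_s$ it follows from $2\ell(u_e)\le\ell(q_s)+\ell(q_{r+s})+d_s<2r$.
\end{proof}

We now choose the number of exchanged pairs.
If $B_1=\emptyset$, let $k=0$ and $D=\emptyset$.
Otherwise, let $\eta\ge0$ be the smallest integer with $|B_{\eta+1}|\le\lfloor\eta/2\rfloor+1$, and put $k=\lfloor\eta/2\rfloor+1$.
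If $\eta\ge1$, then $|B_\eta|\ge k$ by minimality.
So in all cases $2(k-1)\le\eta\le\max_s\delta_s-\tau$, and Lemma~\ref{lem:exchange} gives a set $D$.
It satisfies $B_{\eta+1}\subseteq D\subseteq B_1$, and $D\subseteq B_c$ for $1\le c\le\eta$.
In particular $k\le\lambda$.

For $s\notin D$ put $x_s=(L_s-\tau)^+$, and define
\begin{align*}
S_1&=\sum_{s\notin D}x_s, & S&=S_1+\binom k2,\\
S_2&=\sum_{s\notin D}x_s(x_s-1)+\sum_{i=0}^{k-1}i(i-1), & X&=\binom\lambda2-1-S .
\end{align*}
If $\lambda=0$, then $S=S_1=S_2=0$ and $X=-1$.

\begin{lem}\label{lem:numbers}
If $1\le\lambda\le3$, then $S_2=0$ and $S=|B_1|-1\le\lambda-1$. If $\lambda\ge4$, then
\[
X>0,\qquad \bigl(\lambda-\tfrac12\bigr)X>S_2\qquad\text{and}\qquad \tfrac32X+(\lambda+1)k\ge2S_1 .
\]
\end{lem}

\begin{proof}
For $c\ge1$, let $n_c$ count how many of the numbers $x_s$ (for $s\notin D$) and $0,\dots,k-1$ are at least $c$.
Then $S=\sum_cn_c$ and $S_2=2\sum_c(c-1)n_c$.
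We have $n_c=0$ for $c>\eta$, and $n_c=|B_c|-\min\{k,c\}$ for $c\le\eta$.
In the latter case $|B_c|\le\lambda+1-c$ and $\min\{k,c\}\ge\lfloor c/2\rfloor+1$. Hence
\begin{equation}\label{eq:nc}
n_1=|B_1|-1\qquad\text{and}\qquad n_c\le\bigl(\lambda-\lfloor3c/2\rfloor\bigr)^+\quad\text{for all } c\ge 1.
\end{equation}
This proves the statement for $\lambda\le3$. Let $\lambda\ge4$.

We have $S_1=\sum_{c=1}^\eta(|B_c|-k)\le\eta(\lambda-k)-\binom\eta2$.
Substituting $k=\frac{\eta+1}2$ or $k=\frac\eta2+1$ gives
\begin{equation}\label{eq:S}
S_1\le\eta(\lambda-\eta)\qquad\text{and}\qquad S\le\lambda\eta-\tfrac78\eta^2\le\tfrac27\lambda^2 .
\end{equation}
Using $k\ge\frac{\eta+1}2$ and then minimizing over real $\eta$, we find
\[
\tfrac32X+(\lambda+1)k-2S_1\ge\tfrac34\lambda^2-\tfrac14\lambda-1-\bigl(3\lambda-\tfrac12\bigr)\eta+\tfrac{53}{16}\eta^2\ge\frac{15\lambda^2-5\lambda-216}{212}>0 .
\]

It remains to compare $X$ with $S_2$.
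For $\lambda=4$, \eqref{eq:nc} gives $X\ge1$ and $S_2\le2$. For $\lambda=5$, it gives $X\ge2$ and $S_2\le8$.
Let $\lambda\ge6$, and put $A=\frac23(\lambda-1)$ and $J=\lfloor A\rfloor$.
By \eqref{eq:nc}, $n_{i+1}\le\frac32(A-i)^+$. So by the AM-GM inequality,
\[
S_2\le3\sum_{i=1}^Ji(A-i)=\frac{J(J+1)(3A-2J-1)}2\le\frac{A^3}2=\frac4{27}(\lambda-1)^3 .
\]
On the other hand, \eqref{eq:S} gives $X-\frac4{27}(\lambda-1)^2\ge\frac1{378}(25\lambda^2-77\lambda-434)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:far}, it suffices to show that $\Delta>0$ in the setting of this section.

First suppose $\tau+\rho\ge r$. Then $\tau\ge2$ and $\rho\ge1$.
Use the system of the pairs $\{q_s,v\}$ with weights $(s-\rho)^+$.
It has $\sum L=\binom{(r-\rho)^+}2\le\frac12\tau(r-2)$ and $\sum L(L-1)\le m\sum L$.
By Lemmas~\ref{lem:system} and~\ref{lem:basic}, $\Delta\ge m\bigl(H-1-\tau(r-2)\bigr)>0$.

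From now on $\tau+\rho\le r-1$, so that \eqref{eq:lambda} gives
\begin{equation}\label{eq:m}
m\ge r-1\ge\lambda+\tau+\rho .
\end{equation}
We use the system formed by the pairs $P_s$ with $s\notin D$ and the $k$ new pairs.
Weights may always be increased, so we give $P_s$ weight $(s-\rho)^+$ if $s<\tau+\rho$, and weight $\tau+x_s$ otherwise.
All indices in $D\subseteq B_1$ exceed $\tau+\rho$.
In particular the system contains $P_0=\{q_0,v\}$ with weight $0$, and
\[
\sum L=\binom\tau2+(r-\tau-\rho-k)\tau+S,\qquad \sum L(L-1)\le(r-1)\tau(\tau-1)+2\tau S_1+S_2 .
\]
By Lemma~\ref{lem:count}, $H=\tau(r-1)+\lfloor\tau^2/4\rfloor+\binom\lambda2+\varepsilon$ for an integer $\varepsilon\ge0$.
For both parities of $\tau$ we have $\lfloor\tau^2/4\rfloor+\binom\tau2+\tau\rho=\tau(\tau-1)+\rho(\rho+1)$. Therefore
\[
H-1-\sum L=X+\varepsilon+\tau k+\tau(\tau-1)+\rho(\rho+1).
\]
Since $m\ge r-1$, we conclude that
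\begin{equation}\label{eq:Psi}
\Delta\ \ge\ \Phi\ \ge\ \Psi:=m\bigl(X+\varepsilon+\tau k+\rho(\rho+1)\bigr)-2\tau S_1-S_2 .
\end{equation}

\medskip\noindent
\textbf{Case 1.} $\lambda\ge4$.

By \eqref{eq:m}, $m\ge\lambda-\frac12+\frac32\tau$ and $m\tau\ge(\lambda+1)\tau$. So Lemma~\ref{lem:numbers} gives
\[
\Psi\ge\Bigl(\bigl(\lambda-\tfrac12\bigr)X-S_2\Bigr)+\tau\Bigl(\tfrac32X+(\lambda+1)k-2S_1\Bigr)>0 .
\]

In the remaining cases $\lambda\le3$. Then $S_2=0$, $S_1\le(\lambda-1)^+$ and $X\ge-1$, with $X\ge0$ if $\lambda=3$.
Recall also that $k\ge1$ if $\lambda\ge1$.

\medskip\noindent
\textbf{Case 2.} $\lambda\le3$ and $\tau\ge2$.

Now $\Psi\ge m(1+\tau k)-2\tau S_1$. This is positive, since either $S_1=0$, or $k\ge1$ and $m\ge4\ge2S_1$.

\medskip\noindent
\textbf{Case 3.} $\lambda\le3$ and $\tau=1$.

Using \eqref{eq:m}, we see that $\Psi-m\varepsilon$ is at least $-m$, $0$, $-2$ and $0$ for $\lambda=0,1,2$ and $3$ respectively.
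In particular $\Psi\ge-m$.
If $R>r$, then Lemma~\ref{lem:system} applied to $P_0$ gives $\Delta\ge n-m>0$. So let $R=r$.
The vertex $o=o_{2r}$ then has level $r$.
Both $o$ and $q_0$ are far from $v$, so $P_0$ is not antipodal.
It therefore suffices to find a system of nonnegative value which contains $P_0$ with weight $0$.

We already have one, unless $\varepsilon=0$ and $\lambda\in\{0,2\}$.
In that case we claim that $o$ lies in no pair of our system.
For $\lambda=0$ this is clear.
For $\lambda=2$ we have $r\ge4$ and $H=r$.
The vertices of $\Q$ and $o$ contribute $a+r-1$ to $\sum_w(\ell(w)-1)^+=a+r$, so all other vertices have level at most $2<r-1$.
Hence the parent of the leaf $o$ lies on $\Q$, and $o$ has foot $2r-1$. The claim follows from Lemma~\ref{lem:exchange}.

As $k\le\lambda\le r-2$, the system contains a pair $P_s$ with $s\ge1$, and this pair has positive weight.
Replacing it by $\{o,v\}$, with weight $0$, increases the value by at least $m$. The new value is nonnegative, as required.

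\medskip\noindent
\textbf{Case 4.} $\lambda\le3$ and $\tau=0$.

Again $\Psi\ge-m$, so as in Case 3 we may assume $R=r$.
Now $B_1=\{s:\delta_s>0\}\subseteq\{1,\dots,r-2\}$, and for each $s\notin B_1$ the system contains $\{q_s,q_{r+s}\}$ with weight $0$.
Let $\beta=|B_1|$.
If $\beta\le1$, then $D=B_1$ and the system consists of $r$ disjoint far pairs, which we have excluded.
So $\beta\in\{2,3\}$ and $r\ge\beta+2$.
Lemma~\ref{lem:small} gives $H\ge2$ and Lemma~\ref{lem:count} gives $H\ge\binom\beta2$. Thus $H\ge\beta$, and
\[
\Delta\ge\Psi=m(H-1-S)=m(H-\beta)\ge0 .
\]

Suppose $\Delta=0$. Then $H=\beta$, and by Lemma~\ref{lem:system} the pair $\{q_i,q_{r+i}\}$ is antipodal for every $i\notin B_1$.
Let $s=\min B_1$ and $s'=\max B_1$. Let $z$ be far from $q_{r+s}$ and let $z'$ be far from $q_{s'}$.
If $z=q_i$, then $i<s$; but then $q_{r+i}$ is the only vertex far from $q_i$, a contradiction.
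So $z\notin\Q$, and in the same way $z'\notin\Q$.
Moreover $\ell(z)\ge r-s$ and $\ell(z')\ge s'$.

If $z\ne z'$, then \eqref{eq:hsym} gives $H\ge r-2+s'-s\ge2\beta-1>\beta$.
If $z=z'$, let this vertex have foot $b$ and depth $j$.
It is at distance at least $r$ from both $q_{s'}$ and $q_{r+s}$ in $T$.
By \ref{S2} this forces $s'<b<r+s$, and hence $j\ge r+s'-b$ and $j\ge b-s$.
So $2j\ge r+s'-s\ge2\beta+1$, and the path in $T$ from $z$ to $q_b$ shows that $H\ge\binom{j}2\ge\binom{\beta+1}2>\beta$.
Both options contradict $H=\beta$. Hence $\Delta>0$.
\end{proof}

\section{Conclusion}

The minimum total distance, together with all extremal graphs, is now known for every order and radius.
Conjecture~\ref{conjchen} is correct once the single graph $Q_3$ is added to its list of extremal graphs.
The graphs $G_{n,r,s}$ also attain Vizing's bound~\cite{V67} on the size of a graph of given order and radius.
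So for $r\ge3$, the cube is the only graph that minimizes the total distance without maximizing the size.

Cambie~\cite{C19} stated an analogous conjecture for digraphs of given outradius, and proved it for large order.
Our argument does not settle the remaining orders there, because the pairing of vertices relies on the symmetry of the distance.

\end{document}
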